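\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tX}{\widetilde X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
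\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Rigidified varieties of general type]{Varieties of general type with a generically large linear representation are rigidified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of general type. We show that the identity is the only automorphism of $X$ in its homotopy class, provided that $\pi_1(X)$ has a generically large complex linear representation, or that $X$ maps generically finitely into a K\"ahler manifold with vanishing $\pi_2$. This answers Catanese's question on rigidified varieties for these two classes, in every dimension and for every smooth birational model. In particular, all varieties of general type that are aspherical or of maximal Albanese dimension are rigidified.
\end{abstract}
\maketitle

\section*{Introduction}
Holomorphic maps are much more rigid than continuous ones, and on a sufficiently hyperbolic manifold one may hope that an automorphism is determined by its homotopy class. A compact complex manifold $X$ is called \emph{rigidified} if $\aut(X)$ meets the identity component $\diff^0(X)$ of the diffeomorphism group only in the identity. The property matters when one compares the Teichm\"uller space with the Kuranishi space. Catanese asked whether varieties of general type have it (\cite{Cat13, Cat15}).

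The question has mostly been approached through the action on cohomology. A surface of general type with $q\geq 3$ has no nontrivial automorphism acting trivially on rational cohomology (\cite{CLZ13}). Such automorphisms do exist for $q\leq 2$, and on threefolds of maximal Albanese dimension; see \cite{CLZ13, CL18, JLZ, CF26}, and \cite{CaL21} for the various notions of topological triviality. Liu \cite{Liu18} settled the case $q=2$. He showed that the minimal surfaces in question are isogenous to a product, and then used the uniqueness of harmonic maps into nonpositively curved manifolds. On the topological side, a theorem of Borel covers aspherical manifolds whose fundamental group has trivial centre (see \cite{CR72}).

In this paper we give a method that needs neither a classification nor a curvature assumption. For a homomorphism $\rho$ defined on $\pi_1(X)$, let $d(\rho)$ be the dimension of the associated Shafarevich variety (see Theorem~\ref{thm: sh}). One calls $\rho$ \emph{generically large} if $d(\rho)=\dim X$. This means that $\rho$ has infinite image on the fundamental group of the normalization of each positive dimensional subvariety through a very general point.

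\begin{thm}\label{thm: main}
Let $X$ be a smooth projective variety of general type of dimension $n$. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a representation $\rho\colon\pi_1(X)\to\GL_N(\C)$ with $d(\rho)=n$.
\item There is a holomorphic map of generic rank $n$ from $X$ to a K\"ahler manifold $M$ with $\pi_2(M)=0$.
\end{enumerate}
Then every automorphism of $X$ homotopic to the identity is the identity. In particular, $X$ is rigidified. If $\chi(\mo_X)\neq 0$, it is enough that $d(\rho)$ in \textup{(a)}, or the generic rank in \textup{(b)}, be at least $n-1$.
\end{thm}

The representation in (a) need not be reductive, discrete or faithful. In (b) no linearity or residual finiteness is assumed. The variety $X$ need not be minimal.

Here is an outline of the proof. A homotopy from the identity to an automorphism gives a lift $w$ of that automorphism to the universal cover $\tX$, and $w$ acts trivially on cohomology with coefficients in every local system. We twist the canonical bundle of $\tX$ by Hodge bundles, and by small real multiples of classes that vanish on $\pi_2(X)$. The action of $w$ on the twisted harmonic forms is still trivial, and the $L^2$-index theorem turns this into a polynomial identity. If $w$ has finite order, the second coefficient of the identity contradicts the bigness of $K_X$. If $w$ has infinite order, it behaves like a translation. In that case we use the volume function to produce a nef class $\alpha$ with $\alpha^{n-1}\neq0$ and $K_X\cdot\alpha^{n-1}=0$, which is again impossible. In case (a) one must also know that there are enough twisting classes. This is Theorem~\ref{thm: rank}, which holds for all smooth projective varieties.

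Several ideas are borrowed. Twisting by a small multiple of a form that is exact on $\tX$ is Gromov's trick (\cite{Gr91}); it was combined with variations of Hodge structure by Eyssidieux (\cite{Ey97}). Proposition~\ref{prop: vanish} is modelled on the homotopy invariance of almost flat signatures (\cite{HS92}), and its use at fixed points on Weinberger's work on higher signatures (\cite{We87}). The semipositive forms that we use come from the work on the Shafarevich conjecture (\cite{Mo92, Zuo94, Ey04, EKPR12}). That theory also uses harmonic maps to buildings, which do not supply twisting classes. We replace them by the counting argument of Esnault and Groechenig (\cite{EG18}, see also \cite{KP22}).

\begin{cor}\label{cor: rigid}
Let $X$ be a smooth projective variety of general type. Then homotopic automorphisms of $X$ coincide in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
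\item $X$ has maximal Albanese dimension.
\item $X$ maps generically finitely into an aspherical K\"ahler manifold.
\item The Albanese dimension of $X$ is $\dim X-1$ and $\chi(\mo_X)\neq0$.
\item $X$ is a surface and $\pi_1(X)$ has a complex linear representation with infinite image.
\end{enumerate}
\end{cor}

Case (iv) contains all irregular surfaces, and hence the rigidity theorem of \cite{Liu18}. We do not answer Catanese's question for varieties with small fundamental group, such as simply connected surfaces.

\medskip

\noindent{\bf Notation and Conventions.} Throughout, $X$ is a connected smooth complex projective variety of dimension $n\geq1$, with a K\"ahler form $\omega_X$. Moreover,
\begin{itemize}[leftmargin=*]
\item $\Gamma=\pi_1(X)$ acts on the universal cover $\tX$;
\item a closed form on $X$, its class and its pullback to a covering are denoted by the same letter;
\item the \emph{rank} of a semipositive $(1,1)$-form is the maximum of its ranks at the points of $X$;
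\item a \emph{variation} is a polarized complex variation of Hodge structure, endowed with its Hodge metric;
\item for $x\in H^2(X,\R)$ we set
\[
P(x)=\int_X e^{x}\,\mathrm{ch}(K_X)\,\mathrm{td}(X)=\frac{x^n}{n!}+\frac{K_X\cdot x^{n-1}}{2(n-1)!}+\dots,
\]
so that $P(0)=(-1)^n\chi(\mo_X)$.
\end{itemize}

\section{Preliminaries}\label{sec: pre}
We first recall the Shafarevich maps.

\begin{thm}[\cite{Cam94}, {\cite[Theorem~4.1]{Ko93}}]\label{thm: sh}
Let $\rho$ be a homomorphism from $\Gamma$ to any group. There are a dense Zariski open set $X^0\subset X$ and a smooth proper surjective morphism $\sh_\rho\colon X^0\to S^0$ with connected fibres, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The fundamental group of a fibre has finite image under $\rho$.
\item Let $Z$ be an irreducible subvariety through a very general point. If the fundamental group of a resolution of $Z$ has finite image under $\rho$, then $Z$ lies in a fibre.
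\end{enumerate}
\end{thm}

We set $d(\rho)=\dim S^0$. This number does not change when $X$ is replaced by a finite \'etale cover. For a fibre $F$ we write $N_F$ for the image of $\pi_1(F)$ in $\Gamma$. It is a normal subgroup, because $\pi_1(X^0)\to\Gamma$ is surjective, and it does not depend on the fibre.

Every variation on $X$ is an orthogonal sum of variations with irreducible monodromy. On an irreducible local system the Hodge decomposition is unique up to a shift of the indices (\cite[1.13]{De87}).

\begin{defn}
A \emph{Hodge line bundle} is the top Hodge bundle $\Lambda$ of a variation on $X$, when this bundle has rank one. A closed real $(1,1)$-form is \emph{aspherical} if it vanishes on $\pi_2(X)$, that is, if it is exact on $\tX$. A smooth closed semipositive $(1,1)$-form $\omega$ is \emph{admissible} if
\[
\omega=\lambda+a,
\]
where $\lambda$ is the Chern form of a Hodge line bundle and $a$ is aspherical.
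\end{defn}

The form $\lambda$ is semipositive, and $\lambda=0$ is allowed. Tensor products of Hodge line bundles are Hodge line bundles, so sums of admissible forms are admissible.

Let $\rho\colon\Gamma\to\GL_N(\C)$ be semisimple. By \cite{Co88, Si92} it has a harmonic metric, and the flat connection is $\nabla+\theta+\theta^*$, with $\nabla$ unitary and $\theta$ a Higgs field. All the connections
\[
\nabla_s=\nabla+e^{is}\theta+e^{-is}\theta^*,\qquad s\in\R/2\pi\Z,
\]
are flat. The form $\omega_\rho=\frac{i}{2\pi}\tr(\theta\wedge\theta^*)$ is closed and semipositive, and its kernel consists of the tangent vectors $v$ with $\theta(v)=0$. The integrality statement in the next proof is due to Daniel \cite{Da17}.

\begin{lem}\label{lem: energy}
The form $\omega_\rho$ is admissible.
\end{lem}
\begin{proof}
If $\rho$ underlies a variation $V$, then $\omega_\rho$ is the Chern form of $\bigotimes_p\det F^pV$, by Griffiths' curvature formula. This is the top Hodge bundle of a tensor product of exterior powers of $V$. Every representation can be deformed to one underlying a variation (\cite[Theorem~3]{Si92}). So it suffices to show that the periods of $\omega_\rho$ on $\pi_2(X)$ are integers and are continuous on the character variety.

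Pull back by a smooth map $S^2\to X$, trivialize the bundle, and regard the family $\nabla_s$ as a connection $d+A$ on $S^2\times S^1$ with no $ds$-component. Up to sign, its Chern--Simons integral is
\[
\int_{S^2}\int_0^{2\pi}\tr(A\wedge\partial_sA)\,ds=-4\pi i\int_{S^2}\tr(\theta\wedge\theta^*)=-8\pi^2\int_{S^2}\omega_\rho .
\]
Each $\nabla_s$ is trivial on $S^2$. Hence $A$ is gauge equivalent to a connection with only a $ds$-component, and the Chern--Simons form of the latter vanishes. The integral therefore lies in $8\pi^2\Z$.

Now let $\rho_j$ converge to $\rho$ in the character variety. The equivariant harmonic maps have bounded energy, so they are uniformly Lipschitz by the Bochner formula. After conjugation a subsequence converges smoothly on compact sets. The limit is a harmonic map, equivariant under a representation with the same character as $\rho$. This representation is semisimple by \cite{Co88}, hence conjugate to $\rho$. Thus $\omega_{\rho_j}\to\omega_\rho$.
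\end{proof}

We need the $L^2$-index theorem in the following form.

\begin{thm}\label{thm: index}
Let $Y\to X$ be a Galois covering with group $Q$. Let $L$ be a Hermitian holomorphic line bundle on $Y$ whose Chern form is the pullback of a form $x$ on $X$, and assume that each element of $Q$ lifts to an automorphism of $L$. Let $\mathcal H^q$ be the space of $L^2$ harmonic $L$-valued $(n,q)$-forms.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\sum(-1)^q\dim_Q\mathcal H^q=P(x)$.
\item Let $w$ be a holomorphic isometry of $(Y,L)$ of finite order, not the identity on $Y$. Assume that it commutes with the above lifts and acts trivially on $L|_{\fix(w)}$. Then $\sum(-1)^q\tr_Q(w|\mathcal H^q)=P_w(x)$, where $P_w$ is a polynomial independent of $L$, of the form
\[
P_w(x)=\sum_D c_D\frac{D\cdot x^{n-1}}{(n-1)!}+(\text{terms of lower degree}),\qquad \operatorname{Re}c_D=-\tfrac12 .
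\]
Here $D$ runs over the divisorial components of $\fix(w)/Q\subset X$.
\end{enumerate}
\end{thm}
\begin{proof}
Recall that $\tr_Q$ is the integral over a fundamental domain of the trace of the Schwartz kernel on the diagonal. Part (i) is the version of Atiyah's theorem \cite{At76} given in \cite[\S2.3]{Gr91}. By the same argument, the $Q$-supertrace of $we^{-s\Delta}$ is independent of $s>0$, and it tends to the left side of (ii) as $s\to\infty$. Its limit as $s\to0$ is given by the local fixed point formula \cite[Theorem~6.16]{BGV}. A component $Z$ of $\fix(w)/Q$ contributes $\int_Ze^x\tau_Z$, with $\tau_Z$ independent of $L$. For a divisor, the constant term of $\tau_Z$ is $\mu/(1-\mu)$ for a root of unity $\mu\neq1$, and this number has real part $-\frac12$.
\end{proof}

The theorem will be applied to the following bundles. Let $\Lambda$ be a Hodge line bundle with Chern form $\lambda$, and let $a$ be aspherical. On $\tX$ write
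\begin{equation}\label{eq: prim}
a=db,\qquad \gamma^*b-b=df_\gamma\quad(\gamma\in\Gamma),
\end{equation}
with $b$ and $f_\gamma$ real. For $m\in\Z_{\geq0}$ and $t\in\R$ put
\[
L_{m,t}=\Lambda^{\otimes m}\otimes(\tX\times\C,\ d-2\pi i\,tb).
\]
This is a Hermitian holomorphic line bundle on $\tX$ with Chern form $m\lambda+ta$. An element $\gamma$ lifts to it by the formula $\beta\mapsto e^{-2\pi itf_\gamma}\gamma^*\beta$. Because of this symmetry, the local elliptic estimates for $L_{m,t}$ are uniform on $\tX$, and uniform for $|t|\leq1$.

\begin{lem}\label{lem: pos}
If the class $\lambda+a$ is big, then $P(m\lambda+ta)\geq0$ for all $m\geq1$ and all small $t>0$.
\end{lem}
\begin{proof}
Choose a quasi-plurisubharmonic function $\varphi\leq0$ on $X$ with
\[
\lambda+a+\tfrac{i}{2\pi}\partial\bar\partial\varphi\geq\varepsilon\omega_X,\qquad\varepsilon>0.
\]
Take $0<t\leq1$ so small that $e^{-t\varphi}$ is integrable. After multiplication by $e^{-t\varphi}$, the metric of $L_{m,t}$ has curvature at least $(m-t)\lambda+t\varepsilon\omega_X\geq t\varepsilon\omega_X$.

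Let $\beta$ be an $L^2$ harmonic $(n,q)$-form on $\tX$ for the smooth metric, with $q\geq1$. Its suprema on the translates of a fundamental domain are square summable, so $\beta$ is also $L^2$ for the singular metric. By the $L^2$ existence theorem on complete K\"ahler manifolds (\cite[Th\'eor\`eme~5.1]{Dem82}), $\beta=\bar\partial v$ with $v$ square integrable. Hence $\beta=0$, and Theorem~\ref{thm: index}~(i) gives the assertion.
\end{proof}

\section{The Shafarevich maps}
In this section $X$ is not assumed to be of general type. Our aim is the following result.

\begin{thm}\label{thm: rank}
For every representation $\rho\colon\Gamma\to\GL_N(\C)$, some finite \'etale cover of $X$ carries an admissible form of rank at least $d(\rho)$.
\end{thm}

A \emph{simple representation} is a homomorphism $\rho\colon\Gamma\to G$ with Zariski dense image, where $G$ is a simple complex algebraic group of adjoint type. Density is equivalent to $\Ad\rho$ being irreducible with infinite image. The group $\rho(\Gamma)$ has no nontrivial normal subgroup that is finite or unipotent. We call $\rho$ \emph{rigid} if its conjugacy class is open in $\Hom(\Gamma,G)$. We call it \emph{visible} if there is an admissible form whose kernel is tangent to the fibres of $\sh_\rho$ at almost every point.

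The next lemma is in the spirit of the factorization theorems of Mok and Zuo (\cite{Mo92, Zuo94}).

\begin{lem}\label{lem: nonrigid}
A simple representation that is not rigid is visible.
\end{lem}
\begin{proof}
Let $\g$ be the Lie algebra of $G$. There is an irreducible component of $\Hom(\Gamma,G)$ through $\rho$ of dimension greater than $\dim G$. A very general point $\rho_1$ of it is simple and satisfies $\ker\rho_1\subset\ker\rho$. The adjoint character determines a simple representation up to an automorphism of $G$, so it is not constant on this component. We can therefore choose $\rho_1$ so that $\Ad\rho_1$ is not isomorphic to its complex conjugate.

Let $\theta$ be the Higgs field of $\rho_1$, and let $\rho_2\colon\Gamma\to G$ be the representation with Higgs field $i\theta$. The operation $\theta\mapsto i\theta$ preserves irreducibility and commutes with complex conjugation of local systems. So neither $\Ad\rho_1$ nor $\Ad\rho_2$ has a real form, and both are irreducible \emph{over $\R$}.

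Let $u_1,u_2\colon\tX\to\mathcal D$ be the equivariant harmonic maps to the symmetric space of $G$, and put $\Phi=(u_1,u_2)$. Up to a constant their differentials are $\theta+\theta^*$ and $i\theta-i\theta^*$. Thus $\Phi$ is real analytic and $\ker d\Phi=\ker\omega$, where $\omega=\omega_{\Ad\rho_1}$. Let $X'\subset X$ be the Zariski open set on which $\omega$ attains its rank $k$, and let $\tX'$ be its preimage, which is connected. The kernel of $\omega$ is a holomorphic foliation on $X'$. We will show that almost all leaves lie in fibres of $\sh_\rho$. By Lemma~\ref{lem: energy} this is enough.

\emph{Step 1. No nonzero $\xi\in\g\oplus\g$, viewed as a vector field on $\mathcal D^2$, is tangent to the image of $\Phi$ along a nonempty open subset of $\tX'$.} By analyticity, such a $\xi$ is tangent along all of $\tX'$. These $\xi$ therefore form a $\Gamma$-invariant real subspace. If it is nonzero, it surjects onto one of the two summands, and then $u_1$ or $u_2$ is a submersion on $\tX'$. The complexified image of $du_j$ is $\mathfrak a+\mathfrak a^*$, where $\mathfrak a$ is the image of $\theta$. Since $[\theta,\theta]=0$, the algebra $\g$ would be a sum of two abelian subalgebras. By It\^o's theorem such a Lie algebra is solvable, a contradiction.

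\emph{Step 2. A leaf meets a small foliation box in finitely many plaques.} Lift the box to $\tX'$. The image under $\Phi$ of a slightly larger box is a submanifold $Y=\{f=0\}$ of an open set $W\subset\mathcal D^2$, where $f$ is a real analytic submersion. Let $Y'\Subset Y$ be the image of the given box.

Suppose that points $y_0,y_1,\dots$ of the lifted box lie in distinct plaques and project to the same leaf in $X'$. Choose $\gamma_j\in\Gamma$ so that $\gamma_jy_0$ and $y_j$ lie on the same leaf in $\tX'$, and put $g_j=(\rho_1(\gamma_j),\rho_2(\gamma_j))$. As $\Phi$ has constant rank, the germ of its image is constant along a leaf. Hence $g_j$ maps the germ of $Y$ at $\Phi(y_0)$ onto its germ at $\Phi(y_j)$. The $g_j$ are distinct, and they are bounded because $G$ acts properly on $\mathcal D$. After passing to a subsequence we have
\[
h_j:=g_{j+1}g_j^{-1}=\exp(\varepsilon_j\xi_j),\qquad 0<\varepsilon_j\to0,\qquad\xi_j\to\xi\neq0.
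\]
For large $j$ the function $f\circ h_j$ is defined on $Y'$ and vanishes on an open subset, hence on all of $Y'$. In the limit $df(\xi)=0$ along $Y'$, contrary to Step 1.

\emph{Step 3. Conclusion.} By Step 2 the leaves are closed analytic subsets of $X'$. Let $T$ be a transversal in a small box, and let $L_y$ be the leaf through $y$. The form $\omega^k$ is an invariant transverse volume, so Fubini's theorem gives
\[
\int_{y\in T}\frac{1}{\#(L_y\cap T)}\Big(\int_{L_y}\omega_X^{n-k}\Big)\,\omega^k\leq\int_X\omega^k\wedge\omega_X^{n-k}<\infty .
\]
Thus almost every leaf has finite volume. By Bishop's extension theorem \cite{Bi64}, such a leaf $L_y$ is Zariski open in a subvariety $Z_y\subset X$. Its fundamental group surjects onto that of a resolution of $Z_y$.

Lift $y$ to $\tX$. The group $\rho_1(\pi_1(L_y))$ fixes $u_1(y)$. If $y$ avoids countably many proper real analytic subsets, every element of $\rho_1(\Gamma)$ fixing $u_1(y)$ fixes $u_1(\tX)$ pointwise. The pointwise stabilizer of $u_1(\tX)$ in $G$ is compact and is normalized by $\rho_1(\Gamma)$. By irreducibility over $\R$ it is finite, and then it is trivial by density. So $\rho_1$, and hence $\rho$, is trivial on $\pi_1(L_y)$ for almost every $y$. We conclude by Theorem~\ref{thm: sh}~(ii).
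\end{proof}

Give $G$ its split form over $\Q$. A rigid simple representation is conjugate to one with values in $G(K)$, for a number field $K$. We call it \emph{integral} if its image is bounded at every finite place of $K$.

\begin{lem}\label{lem: integral}
A rigid integral simple representation is visible.
\end{lem}
\begin{proof}
The Galois conjugates of $\rho$ are rigid as well, so their adjoint representations underlie variations (\cite[Lemma~4.5]{Si92}). Let $\rho'$ be their direct sum. By integrality $\rho'(\Gamma)$ is discrete. The period map is thus a holomorphic map from $X$ to the complex space $\rho'(\Gamma)\backslash\mathbb D$, where $\mathbb D$ is the period domain. The component of its fibre through a general point is a subvariety with tangent space $\ker\omega_{\rho'}$. The monodromy on this subvariety fixes a point of $\mathbb D$, so it is finite.
\end{proof}

Simpson conjectured that rigid representations are always integral. The following proposition makes this conjecture unnecessary for us.

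\begin{prop}\label{prop: simple}
Let $G_1,\dots,G_r$ be simple groups of adjoint type. There are a Shafarevich map $\sh_\tau$, with fibre $F$, and an admissible form $\omega'$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the kernel of $\omega'$ is tangent to the fibres of $\sh_\tau$ almost everywhere;
\item every simple representation with values in some $G_i$ is trivial on $N_F$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\tau$ be a finite, possibly empty, product of visible simple representations, chosen with $d(\tau)$ maximal. The sum $\omega'$ of the corresponding admissible forms satisfies (i). By maximality, every visible representation has finite image on $N_F$, and so is trivial on it.

Fix $G=G_i$. Let $\ms$ be the set of conjugacy classes of simple representations $\Gamma\to G$ that are nontrivial on $N_F$. By Lemma~\ref{lem: nonrigid} all its members are rigid. Hence $\ms$ is finite and its members are defined over $\overline\Q$. We will show that they are integral. Lemma~\ref{lem: integral} then implies that $\ms$ is empty, which is (ii). The argument is that of \cite{EG18}, with the condition on $N_F$ in place of cohomological rigidity.

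Let $v$ be a finite place of $\overline\Q$ at which all members of $\ms$ are bounded, and let $v'$ be an arbitrary finite place. Choose a point $x\in F$. Spread out $x\in F\subset X$ and take a smooth reduction $x_k\in F_k\subset X_k$ over a finite field $k$. We require that its characteristic $p$ be prime to $v$, to $v'$, and to the orders of the profinite closures in $G(\overline\Q_v)$ of the images of the members of $\ms$. This excludes finitely many $p$.

For $u\in\{v,v'\}$, let $\ms_u$ be the set of conjugacy classes of continuous homomorphisms $\pi_1(X_{\bar k})\to G(\overline\Q_u)$ that have Zariski dense image and are nontrivial on $\pi_1(F_{\bar k})$. The specialization maps for $X$ and $F$ are compatible and surjective, and they are isomorphisms on prime-to-$p$ quotients. So we get injections $\ms_u\to\ms$, whose images consist of representations bounded at $u$, and $\ms_v\to\ms$ is bijective. It suffices to construct an injection $\ms_v\to\ms_{v'}$.

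After enlarging $k$, Frobenius acts trivially on the finite set $\ms_v$. A compact Zariski dense subgroup of $G$ over a local field has trivial centralizer and compact normalizer. Hence each $\rho\in\ms_v$ extends uniquely to a continuous homomorphism on $\pi_1(X_k)$. By Drinfeld's theorem \cite[Theorem~1.4.1]{Dr18}, there is a bijection $\rho\mapsto\rho'$ between the conjugacy classes of continuous Zariski dense homomorphisms from $\pi_1(X_k)$ to $G(\overline\Q_v)$ and to $G(\overline\Q_{v'})$. It preserves the semisimple parts of the Frobenius classes at closed points, which are defined over $\overline\Q$. The restriction of $\rho'$ to $\pi_1(X_{\bar k})$ is still Zariski dense, as $G$ is simple, and it determines $\rho'$.

It remains to see that $\rho'$ is nontrivial on $\pi_1(F_{\bar k})$. Suppose not. Then for every closed point $y\in F_k$, the eigenvalues of $\Ad\rho'(\mathrm{Frob}_y)$ are those of $\Ad\rho'(\mathrm{Frob}_{x_k})^{\deg y}$. The same follows for $\rho$. By Chebotarev's theorem, $\Ad\rho$ has the same character on $\pi_1(F_k)$ as a geometrically constant representation. So $\rho(N_F)$ is unipotent. Being normal in $\rho(\Gamma)$, it is trivial, a contradiction.
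\end{proof}

We turn to the solvable part of a representation.

\begin{lem}\label{lem: fibre}
Let $F$ be a fibre of a Shafarevich map $f\colon X^0\to S^0$, and let $\Gamma$ act on $H_1(N_F,\Q)$ by conjugation.
\begin{enumerate}[label=\textup{(\roman*)}]
\item This representation underlies a polarized rational variation of Hodge structure $\V$ on $X$, whose restriction to $F$ is a constant quotient Hodge structure of $H_1(F,\Q)$. The identity component of the Zariski closure of its monodromy is semisimple.
\item There is a real class $c\in H^1(X,\V_\R)=H^1(\Gamma,H_1(N_F,\R))$ of type $(0,0)$ that restricts to the natural homomorphism $N_F\to H_1(N_F,\R)$.
\end{enumerate}
\end{lem}
\begin{proof}
The representation of $\pi_1(X^0)$ on $H_1(F,\Q)$ is semisimple, and the identity component of its Zariski closure is semisimple (\cite[4.2.6, 4.2.9]{De71}). Let $V$ be its space of coinvariants under the kernel of $\pi_1(X^0)\to\Gamma$. This is a sum of isotypic components, so it underlies a quotient variation on $X^0$. The local system extends to $X$. The period map takes values in a Siegel domain, so it extends too, by Riemann's theorem and the maximum principle. Call the extension $\V$. It is clear that $H_1(F,\Q)\to H_1(N_F,\Q)$ factors through $V$.

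The projection $H_1(F,\Q)\to V$ is a monodromy invariant class of type $(0,0)$ in $H^1(F,\V)$. By the global invariant cycle theorem, the morphism of Hodge structures $H^1(X,\V)\to H^1(F,\V)$ surjects onto the invariant classes. (This is \cite[4.1.1]{De71}; for coefficients in $\V$ the same proof applies, using the mixed Hodge structure of \cite{Sa90} on $H^1(X^0,\V)$.) So the projection lifts to a real class $c$ of type $(0,0)$. Since $c$ is a class on $\Gamma$, the homomorphism $\pi_1(F)\to V$ factors through $N_F$. Therefore $V=H_1(N_F,\Q)$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rank}]
Let $\mathbf G$ be the Zariski closure of $\rho(\Gamma)$, with radical $R$ and unipotent radical $U$. By Selberg's lemma we may pass to a finite cover and assume that $\mathbf G$ is connected, and that the images of $\Gamma$ in $\mathbf G/R$ and $\mathbf G/U$ are torsion free. Apply Proposition~\ref{prop: simple} to the simple adjoint quotients of $\mathbf G$. The image of $N_F$ in $\mathbf G/R$ is then central, hence trivial. So $\rho(N_F)\subset R$.

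Let $N'$ be the kernel of $N_F\to H_1(N_F,\Q)$, which is normal in $\Gamma$. Let $Z\subset F$ be the fibre of the Shafarevich map of $\Gamma\to\Gamma/N'$ through a very general point.

We first construct an admissible form of rank at least $n-\dim Z$. Represent the class $c$ of Lemma~\ref{lem: fibre} by a harmonic form. As $c$ is real of type $(0,0)$, we have $c=c'+\overline{c'}$, with $c'$ a $(1,0)$-form with values in $\V^{-1,0}$. If $Q$ is the polarization, then $Q(c\wedge c)=2Q(c'\wedge\overline{c'})$. So for one choice of sign, $\omega''=\pm Q(c\wedge c)$ is a closed semipositive $(1,1)$-form with kernel $\ker c'$. It is aspherical, because $c$ is exact on $\tX$.

The variation $\V$ is constant along $F$. Hence $c'|_F$ is the differential of the map from $F$ to the quotient of its Albanese variety with rational homology $H_1(N_F,\Q)$. The fundamental groups of the fibre components of this map are sent into $N'$, so the component through our point lies in $Z$. Therefore the kernel of $\omega'+\omega''$ at almost every point is tangent to the corresponding $Z$.

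It remains to show that $\rho(N_Z)=1$, since this gives $\dim Z\leq n-d(\rho)$. The group $N'$ has finite image in the torus $(\mathbf G/U)^{\mathrm{ab}}$, and $N_Z\cap N'$ has finite index in $N_Z$. As $\rho(N_Z)\subset R$, the image of $N_Z$ in $\mathbf G/U$ is finite, hence trivial. So the Zariski closure $U_Z$ of $\rho(N_Z)$ is a normal unipotent subgroup of $\mathbf G$.

Consider the vector space $W=U_Z/[U_Z,U_Z]$. It is spanned by the image of the natural homomorphism $h\colon N_Z\to W$, so it is a $\Gamma$-equivariant quotient of $H_1(N_Z,\C)$. Now apply Lemma~\ref{lem: fibre} to $Z$. By part (i), $\mathbf G$ acts on $W$ through a semisimple group, so $N_F$ acts trivially. By part (ii), $h$ extends to a cocycle $\Gamma\to W$. The restriction of this cocycle to $N_F$ is a homomorphism, which must vanish on $N'$. Thus $h$ vanishes on a subgroup of finite index, and $h=0$. It follows that $W=0$ and $U_Z=1$.
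\end{proof}

\section{Homotopies and twisted canonical forms}
In this section $w$ is a biholomorphism of $\tX$ that commutes with $\Gamma$ and is $\Gamma$-equivariantly homotopic to the identity. We will prove the following criterion.

\begin{thm}\label{thm: criterion}
Let $X$ be of general type. Assume that $X$ has an admissible form of rank $n$, or that $\chi(\mo_X)\neq0$ and $X$ has an admissible form of rank $n-1$. Then $w=\id$.
\end{thm}

Some preliminary work is required. Suppose for now that $w$ has finite order or belongs to $\Gamma$, and choose $\omega_X$ so that its pullback is $w$-invariant. Fix a smooth $\Gamma$-equivariant homotopy $H\colon\tX\times[0,1]\to\tX$ from $\id$ to $w$. We take $L^2$-norms on $\tX$ if $w$ has finite order, and on $\tX/\langle w\rangle$ otherwise. An aspherical form $a$ is called \emph{adapted} if in \eqref{eq: prim} we can choose $b$ and all the $f_\gamma$ to be $w$-invariant.

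Let $\Lambda$ be a Hodge line bundle. Then $\Lambda^{\otimes m}$ is the top Hodge bundle of a variation with irreducible monodromy. Write the pullback of this variation as $\tX\times V_m$, and lift $w$ by $(y,v)\mapsto(wy,v)$. The lift commutes with $\Gamma$ and preserves the polarization. By uniqueness it preserves the Hodge decomposition, and hence the Hodge metric. So if $a$ is adapted, $w$ acts on $L_{m,t}$, commutes with the lifts of the elements of $\Gamma$, and acts trivially over its fixed points.

\begin{prop}\label{prop: vanish}
Let $a$ be adapted, let $m\geq0$, and let $\zeta\neq1$ be a root of unity. For $|t|$ small enough, every square integrable harmonic $L_{m,t}$-valued $(n,q)$-form $\beta$ on $\tX$ with $w^*\beta=\zeta\beta$ is zero.
\end{prop}
\begin{proof}
Constants $C$ are independent of $\beta$ and of $t\in[-1,1]$. View $\beta$ as a $V_m$-valued form, and consider the connection $d_t=d-2\pi i\,tb$ on $\tX\times V_m$. Its curvature is $-2\pi i\,ta$. Write $d_t=D'+D''$, where
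\[
D''=\bar\partial+\theta-2\pi i\,tb^{0,1}
\]
and $(\bar\partial,\theta)$ is the Higgs bundle of the variation. These operators satisfy the K\"ahler identities (\cite[\S2]{Zuc79}), and $D'D''+D''D'=-2\pi i\,ta$. So their Laplacians differ by a bundle endomorphism of norm at most $C|t|$.

The operator $D''$ and its adjoint preserve the sum of the holomorphic form degree and the Hodge degree. The part where this sum is maximal is the Dolbeault complex of $K_{\tX}\otimes L_{m,t}$. Hence $D''\beta=0$ and $(D'')^*\beta=0$, and therefore
\begin{equation}\label{eq: small}
\|d_t\beta\|+\|d_t^*\beta\|\leq C|t|^{1/2}\|\beta\|.
\end{equation}

Let $\ell$ bound the lengths of the paths $H(y,\cdot)$. For a form $\psi$, let $\|\psi\|_*$ be the $L^2$-norm of the function $y\mapsto\sup_{B(y,\ell)}|\psi|$. By ellipticity, each Sobolev norm of $\beta$ is bounded by a constant times $\|\beta\|$. Interpolating with \eqref{eq: small} and using the Sobolev embedding, we get
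\begin{equation}\label{eq: sup}
\|\beta\|_*\leq C\|\beta\|,\qquad\|d_t\beta\|_*\leq C|t|^{1/4}\|\beta\|.
\end{equation}

Now trivialize the pullback of the bundle under $H$ by $d_t$-parallel transport along the paths $s\mapsto H(y,s)$. The restriction of the connection to $\tX\times\{s\}$ then differs from $d_t$ by a $1$-form of size at most $C|t|$, since its derivative in $s$ is a contraction of the curvature. Put $h\psi=\int_0^1\iota_{\partial_s}H^*\psi\,ds$. The homotopy formula becomes
\begin{equation}\label{eq: homotopy}
(\zeta e^{-2\pi itg}-1)\beta=d_th\beta+hd_t\beta+E,\qquad g(y)=\int_{H(y,\cdot)}b,
\end{equation}
where $\|E\|\leq C|t|\|\beta\|_*$ and $\|h\psi\|\leq C\|\psi\|_*$. For these bounds we use that $dH$ is bounded, and that the Hodge metrics at points within distance $\ell$ are uniformly comparable. Both facts follow from $\Gamma$-equivariance.

Since $a$ is adapted, $g(\gamma y)-g(y)=f_\gamma(wy)-f_\gamma(y)=0$. So $g$ is bounded. Pair \eqref{eq: homotopy} with $\beta$ and integrate by parts, which is allowed because the metric is complete. (If $w\in\Gamma$, then $h$ commutes with $w^*$, so all the integrands descend to $\tX/\langle w\rangle$.) By \eqref{eq: small} and \eqref{eq: sup} we obtain
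\[
(|\zeta-1|-C|t|)\,\|\beta\|^2\leq C|t|^{1/4}\|\beta\|^2 .
\]
Hence $\beta=0$ for small $|t|$.
\end{proof}

\begin{lem}\label{lem: nef}
Let $\omega$ and $\eta$ be smooth closed semipositive $(1,1)$-forms on $X$, with $\eta\wedge\eta=0$ and $\omega^n=n\,\omega^{n-1}\cdot\eta>0$. If the class $\omega-\eta$ is not big, then it is nef.
\end{lem}
\begin{proof}
Put $\alpha_s=\omega-s\eta$. There is $s_0\in(0,1]$ such that $\alpha_s$ is big for $0\leq s<s_0$ and $\vol(\alpha_{s_0})=0$. For $s<s_0$, let $T_s\in\alpha_s$ be a positive current with minimal singularities. Write $\langle\cdot\rangle$ for the non-pluripolar product. On a projective manifold the volume is continuously differentiable on the big cone of $H^{1,1}(X,\R)$ (\cite{WN19}), and
\[
-\frac{d}{ds}\vol(\alpha_s)=n\int_X\langle T_s^{n-1}\rangle\wedge\eta.
\]
Since $\eta\wedge\eta=0$, the monotonicity of masses (\cite[Theorem~1.16]{BEGZ10}) gives
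\[
n\int_X\langle T_s^{n-1}\rangle\wedge\eta=n\int_X\langle(T_s+s\eta)^{n-1}\rangle\wedge\eta\leq n\,\omega^{n-1}\cdot\eta=\omega^n.
\]
The volume drops from $\omega^n$ to $0$ on the interval $[0,s_0]$. So $s_0=1$ and equality holds for every $s$. Consequently
\[
\int_X\langle(T_s+s\eta)^n\rangle=\vol(\alpha_s)+ns\int_X\langle T_s^{n-1}\rangle\wedge\eta=(1-s)\omega^n+s\omega^n=\omega^n.
\]
A positive current of full mass in a nef and big class has zero Lelong numbers (\cite[Theorem~1.1]{DDL18}). So $T_s$ has zero Lelong numbers, and $\alpha_s$ is nef by Demailly's regularization theorem (\cite{Dem92}). Now let $s\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: criterion}]
Let $\omega=\lambda+a$ be the given admissible form, and assume that $w\neq\id$. The automorphism $\sigma$ of $X$ induced by $w$ has finite order, since $X$ is of general type.

\medskip

\emph{Case 1: $w$ has finite order.} The form $\lambda$ is $\sigma$-invariant, and $\sigma$ acts trivially on $H^2(X,\R)$. By averaging we may assume that $\omega$, $a$ and $b$ are invariant. Then $w^*f_\gamma-f_\gamma$ is a constant, and it vanishes because $w$ has finite order. So $a$ is adapted.

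By Proposition~\ref{prop: vanish}, for each $m$ and all small $|t|$, the map $w$ acts as the identity on the $L^2$ harmonic $L_{m,t}$-valued $(n,q)$-forms on $\tX$. Theorem~\ref{thm: index} gives
\[
P(m\lambda+ta)=P_w(m\lambda+ta).
\]
Both sides are polynomials, so the identity holds for all real $m$ and $t$. Set $m=t$ and compare the real parts of the coefficients of $t^{n-1}$. We get
\[
K_X\cdot\omega^{n-1}=-\sum_DD\cdot\omega^{n-1}\leq0 .
\]
On the other hand, $K_X$ is the sum of an ample and an effective $\Q$-divisor, and $\omega$ is semipositive of rank at least $n-1$. So $K_X\cdot\omega^{n-1}>0$, a contradiction.

\medskip

\emph{Case 2: $w$ has infinite order.} Replacing $w$ by a power, we may assume that it is a central element of $\Gamma$. Let $a'$ be any adapted form, and form $L_{m,t}$ with $a'$. Descend $L_{m,t}$ to $\tX/\langle w\rangle$ by using the negative of the above lift of $w$. The elements of $\Gamma/\langle w\rangle$ lift to the descended bundle. Proposition~\ref{prop: vanish} with $\zeta=-1$ and Theorem~\ref{thm: index}~(i) give
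\begin{equation}\label{eq: zero}
P(m\lambda+ta')=0,
\end{equation}
first for small $|t|$ and then for all real $m$ and $t$. In particular $\chi(\mo_X)=0$. By our hypothesis $\omega$ then has rank $n$, so $\omega^n>0$.

We next construct an adapted form. The homotopy descends to a map $X\times S^1\to X$. Pulling back and integrating over $S^1$ defines a graded derivation $\iota$ of degree $-1$ on $H^*(X,\R)$. On $H^1$ it is evaluation on $w$.

Let $a'$ be aspherical. It is exact on $\tX/\langle w\rangle$, because this manifold has fundamental group $\Z$. So its primitive $b$ can be chosen $w$-invariant. By Stokes' theorem, the constant $w^*f_\gamma-f_\gamma$ is equal up to sign to $(\iota a')(\gamma)$. Thus $a'$ is adapted if $\iota a'=0$. Taking $\gamma=w$, we also see that $\iota\iota a'=0$ for every aspherical $a'$.

We claim that, after possibly adding a semipositive aspherical form to $a$ and $\omega$, there are a holomorphic $1$-form $\phi$ and a real number $\kappa$ such that
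\[
\iota(a-\eta)=0,\qquad\text{where }\eta=\kappa\,i\phi\wedge\bar\phi .
\]
Suppose first that $\iota$ vanishes on $H^1(X,\R)$. For a K\"ahler class $k$ and any $e\in H^1(X,\R)$ we have $0=\iota(k^ne)=nk^{n-1}\iota(k)e$. So $\iota k=0$ by the hard Lefschetz theorem. As the K\"ahler classes span $H^{1,1}(X,\R)$, we can take $\eta=0$.

Otherwise write $\iota a=\phi+\bar\phi$ with $\phi$ holomorphic. Since $\iota\iota a=0$, we have $\iota\phi=iy(a)$, where $y(a)$ is real and depends linearly on $a$. For a holomorphic $1$-form $\psi$ one computes $y(i\psi\wedge\bar\psi)=-|\iota\psi|^2$. Adding such a form if necessary, we may assume that $y(a)\neq0$. Since $\iota(i\phi\wedge\bar\phi)=-y(a)(\phi+\bar\phi)$, the claim holds with $\kappa=-1/y(a)$.

The form $\eta$ is aspherical, so \eqref{eq: zero} applies to $a'=a-\eta$. Put $\alpha=\omega-\eta$. Then $P(t\alpha)=0$ for all $t$, and in particular
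\begin{equation}\label{eq: alpha}
\alpha^n=0,\qquad K_X\cdot\alpha^{n-1}=0 .
\end{equation}
As $\eta\wedge\eta=0$, the first equation reads $\omega^n=n\,\omega^{n-1}\cdot\eta$. So $\kappa>0$ and $\eta$ is semipositive.

The class $\alpha$ is not big. Indeed, otherwise $\omega-(1+\delta)\eta$ is big for some $\delta>0$. The function $s\mapsto P(m\lambda+t(a-s\eta))$ is affine and vanishes at $s=1$. Hence
\[
P\big(m\lambda+t(a-(1+\delta)\eta)\big)=-\delta\,P(m\lambda+ta).
\]
By Lemma~\ref{lem: pos}, both values of $P$ are nonnegative for $m\geq1$ and small $t>0$. So $P(m\lambda+ta)$ vanishes identically, which contradicts $\omega^n>0$.

By Lemma~\ref{lem: nef}, the class $\alpha$ is nef. Since $K_X-\varepsilon\eta$ is big for small $\varepsilon>0$, we find
\[
K_X\cdot\alpha^{n-1}\geq\varepsilon\,\eta\cdot\alpha^{n-1}=\varepsilon\,\eta\cdot\omega^{n-1}>0 .
\]
This contradicts \eqref{eq: alpha}.
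\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $\sigma\in\aut(X)$ be homotopic to the identity. Lift the homotopy to $\tX$, starting from the identity. By uniqueness of lifts it is $\Gamma$-equivariant, and it ends at a holomorphic lift $w$ of $\sigma$. We have to show that $w=\id$. For this we may replace $X$ by a finite \'etale cover, which changes neither the Kodaira dimension nor the condition $\chi(\mo_X)\neq0$.

In case (a), Theorem~\ref{thm: rank} provides an admissible form of rank at least $d(\rho)$. In case (b), the pullback of a K\"ahler form of $M$ is semipositive and aspherical, and its rank is the generic rank of the map. In both cases Theorem~\ref{thm: criterion} applies.
\end{proof}

\begin{rmk}
Homotopy cannot be replaced by triviality of the action on rational cohomology. The surfaces of \cite[Theorem~4.9]{CLZ13} are aspherical and of maximal Albanese dimension, and they have an involution acting trivially on $H^*(X,\Q)$.
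\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor: rigid}]
If $\sigma_1$ and $\sigma_2$ are homotopic, then $\sigma_1^{-1}\sigma_2$ is homotopic to the identity. Cases (i)--(iii) follow from Theorem~\ref{thm: main}~(b), where in (i) and (iii) we take $M$ to be the Albanese variety. In case (iv) we have $\chi(\mo_X)>0$, and a representation with infinite image has $d(\rho)\geq1$. So Theorem~\ref{thm: main}~(a) applies.
\end{proof}

\begin{rmk}
In Case 2 of Theorem~\ref{thm: criterion} one might try to deduce from the homotopy that some holomorphic $1$-form has no zeros, and then apply \cite{PS14}. Topological local triviality of the Albanese map is not enough for this: it can be a homotopy fibre bundle without being a submersion (\cite{SW26}). The argument above avoids the difficulty, because it uses only intersection numbers.
\end{rmk}

\end{document}
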